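# Spectrum-Independent Bounds on the Masses of the Non-Strange $j^P=\frac12^+$ Bottom Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract**

The masses of the non-strange $j^P=\frac12^+$ bottom mesons are studied without the unknown kinetic parameter of heavy quark effective theory. The chiral low-energy theorem for $B\pi$ scattering is used in its place, and any number of excited doublets is allowed. Under an explicit condition on the left-hand cut, the amplitude has a pole at a pion energy $|\omega|\le\sqrt2\,\pi F_\pi$, and this constant is optimal. Under the same condition the $B_0^*$ has either a pole mass below 5615 MeV or a 90° mass below 5650 MeV. For the chiral K-matrix with an arbitrary tower of doublets above 392 MeV that respects the Adler–Weisberger sum rule, the pole masses obey $5517<M(B_0^*)<5567$ MeV and $5562<M(B_1')<5612$ MeV. No parameter is fitted.

## 1. Introduction

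In heavy quark effective theory (HQET), mesons with one heavy quark form doublets labelled by the spin and parity $j^P$ of the light degrees of freedom. The first excited doublet has $j^P=\frac12^+$. Interest in it began with the unexpectedly light $D_{s0}^*(2317)$ and $D_{s1}(2460)$ [1]. LHCb has now observed a bottom-strange candidate at $5698.9\pm1.5\pm0.6$ MeV [2]. Lattice QCD agrees with this mass [3], and the spin partner has been predicted from it [4]. The non-strange members $B_0^*$ and $B_1'$ remain unobserved.

Upadhyay and Batra [5] estimated these masses from the relation between spin-averaged splittings (see also [6]),

$$\bar m_S^{(b)}-\bar m_H^{(b)}=\bar m_S^{(c)}-\bar m_H^{(c)}+(\lambda_1^S-\lambda_1^H)\Big(\frac1{2m_c}-\frac1{2m_b}\Big).$$

Here $H$ is the ground doublet and $S$ the excited one. They found $5692\pm345$ MeV and $5709\pm50$ MeV for the non-strange states. This method needs an assumed $\lambda_1^S$ and the Breit–Wigner masses of very broad charmed resonances.

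Unitarized amplitudes give much lighter non-strange states [7–9]. The standard determination fits chiral constants to lattice data and finds poles at $5535^{+9}_{-11}$ MeV and $5584^{+9}_{-11}$ MeV [10]. For a single resonance, chiral symmetry is known analytically to lower the mass [11]. These results use a chosen finite parametrization, so they leave open whether further excited states could undo the conclusion.

The present work answers this question with bounds that hold for whole classes of spectra. I know of no earlier bounds of this kind. Three ideas are borrowed: the factorization of the S-matrix into pole and cut terms [12], the location of a broad pole from a chiral low-energy theorem [13], and the R-function property of the K-matrix [14]. The results depend on the assumptions stated below and are not derived from QCD alone.

## 2. Calculations and Result

**Kinematics and assumptions.** Consider S-wave $B\pi$ scattering with isospin $\frac12$. Let $k$ be the centre-of-mass momentum, $\omega=\sqrt{m^2+k^2}$ the pion energy, and $W=\omega+\sqrt{M^2+k^2}$ the total energy. The inputs are $m=138$ MeV, $F_\pi=92.2$ MeV and $M=5279.6$ MeV. Write

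$$S=e^{2i\delta}=\frac{1+ikK}{1-ikK},\qquad K=\frac{\omega N}{A},\qquad A=4\pi F_\pi^2=(326.84\ \text{MeV})^2. \tag{1}$$

The physical sheet is the half-plane $\mathrm{Re}\,\omega>0$, cut along $[m,\infty)$. Its edge, the imaginary axis, contains the circular $t$-channel cut and the distant crossed cut. I call it the left-hand cut. Second-sheet poles correspond to zeros of $S$ on the physical sheet, that is, to roots of

$$\zeta N=iA,\qquad \zeta=k\omega. \tag{2}$$

The pole mass is $\mathrm{Re}\,W$.

The velocity $v=k/\omega$ maps the physical sheet onto the upper half-plane. Physical energies lie on $0<v<1$, the left-hand cut lies on the real $|v|\ge1$, and $\omega=0$ is $v=\infty$. The assumptions are:

- **(A) Analyticity.** $S$ is analytic for $\mathrm{Im}\,v>0$ and continuous on the closure, with $S(-\bar v)=\overline{S(v)}$ and $S=1$ at threshold.
- **(U) Unitarity.** $|S|=1$ for $m\le\omega\le\omega_{\rm in}$, and $|S|\le1$ above. Multi-pion production is neglected below the $B\eta$ threshold, so $\omega_{\rm in}>500$ MeV.
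- **(C) Chiral symmetry.** $N=1+O(\omega)$ as $\omega\to0$. This is the Adler zero with the Weinberg–Tomozawa slope [15], neglecting $O(m^2)$ corrections.
- **(L) Left-hand cut.** There $|S|\ge1$ and $|\arg S|<\pi$, with the phase continued from zero at $\omega=0$.

Condition (L) is the dynamical assumption. The sign $|S|\ge1$ produces a negative background phase, as is found in $\pi K$ scattering [12]. The number of resonances and the inelasticity above $\omega_{\rm in}$ are unrestricted.

For the $B_1'$ the same analysis applies with $M=5324.8$ MeV. In that case I also neglect D-wave mixing and the short cuts from ground-state exchange, which vanish in the heavy quark limit.

**Two sum rules.** Relax the phase condition for the moment to $\arg S\ge-\Phi$ on $v>1$. By (C),

$$S=1-\frac{2im^2}{Av}+O(v^{-2}).$$

Hence $\eta(u)=\ln|S(u)|$ is even, non-negative and $O(u^{-2})$ on $|u|>1$. The canonical factorization of a bounded analytic function [16] gives $S=I\,O$, where

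$$\ln O=\frac1{i\pi}\int_{|u|>1}\frac{\eta(u)\,du}{u-v},\qquad I=\prod_n\frac{v-v_n}{v-\bar v_n}\,\exp\Big[-i\int\frac{d\nu(u)}{v-u}\Big]. \tag{3}$$

The zeros $v_n$ form a bounded set, symmetric under $v\to-\bar v$. The measure $\nu\ge0$ is even and is carried by the inelastic region. There is no factor $e^{icv}$ because $S(\infty)=1$.

Define

$$\chi_n=\arg\frac{1+v_n}{1-v_n}\in(0,\pi),\qquad d\lambda=\frac{d\nu}{1-u^2}.$$

Since $1-v^2=m^2/\omega^2$, one has $2\,\mathrm{Im}\,v_n=m^2\sin\chi_n/|\omega_n|^2$. Comparing the $1/v$ terms of (3) along the imaginary axis gives the first sum rule,

$$\sum_n\frac{\sin\chi_n}{|\omega_n|^2}+\int\frac{d\lambda}{\omega^2}=\frac2A+\frac2{\pi m^2}\int_1^\infty\eta\,du\ \ge\ \frac2A. \tag{4}$$

For the second, note that $\arg I$ increases to zero along $v>1$. By the symmetry of the zeros and of $\nu$, its limit as $v\to1^+$ is $-\sum\chi_n-\int d\lambda$.

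Average $\arg S=\arg I+\arg O$ over $(1,1+\epsilon)$, with $\epsilon<1$ and weight $\rho=\sqrt{(1+\epsilon-v)/(v-1)}$. Antisymmetry of the Hilbert transform gives

$$\int\rho\,\arg O\,dv=-\frac1\pi\int_1^\infty\eta(u)\,[R(u)+R(-u)]\,du,\qquad R(u)=\mathrm P\!\!\int\frac{\rho(v)\,dv}{u-v}.$$

For $u>1+\epsilon$ the bracket is positive, because $1/(u-v)>1/(u+v)$. For $1<u<1+\epsilon$ it is positive because $R(u)=\pi$ and $R(-u)\ge-\pi\epsilon/4$.

The average of $\arg O$ is therefore non-positive, so the average of $\arg I$ is at least $-\Phi$. Letting $\epsilon\to0$ gives

$$\sum_n\chi_n+\int d\lambda\ \le\ \Phi. \tag{5}$$

Divide (4) by (5). A weighted mean of the numbers $\sin\chi_n/(\chi_n|\omega_n|^2)$ and $1/\omega^2$ is then at least $2/(A\Phi)$. If $\omega_{\rm in}^2>A\Phi/2$, the inelastic values all lie below this level, so some zero must reach it.

**Result I.** *There is a second-sheet pole with $|\omega|^2\le\frac12A\Phi\,\sin\chi/\chi$. In particular, under (A), (U), (C) and (L),*

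$$|\omega|\le\sqrt2\,\pi F_\pi=409.6\ \text{MeV}. \tag{6}$$

The constant does not depend on the heavy quark mass, and it is optimal. To see this, take $S$ to be the product in (3) with $n$ coincident pairs of zeros, having $\chi=\Phi/2n$ and $|\omega|^2=nA\sin\chi$. All four assumptions hold for $\Phi$ slightly below $\pi$. Then $|\omega|^2\to\pi A/2$ as $n\to\infty$ and $\Phi\to\pi$.

**Representation of the K-matrix.** Let $z=\omega^2$. The next step is to show that $\mathrm{Im}\,N\ge0$ for $\mathrm{Im}\,z>0$.

By (U) and (L), the boundary values of $S$ avoid the set

$$\mathcal U=(-\infty,-1)\cup\{s:\ |s+1|<r,\ |s|>1\}$$

for some $r>0$. This set is connected and unbounded, so the boundary curve has zero winding number about each of its points. Thus $S$ omits $\mathcal U$. By the open mapping theorem $S\ne-1$ in the interior, so $N$ is analytic there.

On the boundary,

$$\mathrm{Im}(kK)=\frac{1-|S|^2}{|1+S|^2}.$$

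Since $\zeta>0$ on the right-hand cut and $\zeta<0$ on the left-hand cut, $\mathrm{Im}\,N\ge0$ almost everywhere on both. Between the cuts $N$ is real. At threshold it is analytic by reflection, and it is bounded near $z=0$ and $z=\infty$.

The remaining points are those on the right-hand cut where $S=-1$. Near them $|S|\le1$, because $\mathcal U$ is omitted. So $\mathrm{Im}(kK)\ge0$ there, which implies $|kK|\le C/\mathrm{Im}\,z$ locally. As $\mathrm{Im}(1/\zeta)=O(\mathrm{Im}\,z)$, the function $\mathrm{Im}\,N$ is bounded below. A harmonic function that is bounded below and has non-negative boundary values almost everywhere is non-negative. This proves the claim.

Suppose now that $S\ne-1$ for real $\omega<\Delta$, where $\Delta<\omega_{\rm in}$. The Nevanlinna representation, with $N(0)=1$, reads

$$N=1+bz+\int_0^\infty\frac{z\,d\mu(t)}{t+z}+\int_{\Delta^2}^\infty\frac{z\,d\sigma(t)}{t-z},\qquad b,\ \mu,\ \sigma\ge0. \tag{7}$$

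In particular $N\ge1$ below $\Delta$, so the first point with $S=-1$ has $\delta=+90^\circ$. The total energy at that point is the 90° mass. Each term of $N-1$ in (7) has argument between $0$ and $\arg[z/(\Delta^2-z)]$. Therefore

$$0\le\arg(N-1)\le\arg P<\pi,\qquad P=z(\Delta^2-\bar z). \tag{8}$$

**Counting the poles.** From here on $A=1$, so $m^2=0.17827$, and $\omega=x+iy$. Assume also that the scattering length $K(m)$ is below $2/m\simeq2.9$ fm, which is eleven times its leading chiral value.

Consider the family $N_s=1+s(N-1)$ for $0\le s\le1$. A root of $\zeta N_s=i$ has $\mathrm{Re}\,\zeta\ge0$. Since $\zeta^2=(z-m^2/2)^2-m^4/4$, this means

$$x^2-y^2\ge m^2/2. \tag{9}$$

Take the triangle $0<y<x<X$, with $X<\Delta$, and examine its three sides.

- The slanted side has no root, by (9).
- The base has no root. Above threshold $\zeta N_s$ is real. Below threshold $|\zeta N_s|\le\frac12m^2N(m^2)<1$.
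- On the side $x=X$, condition (8) excludes a root whenever

$$G\equiv|\zeta|^2\,\mathrm{Im}\big[(i/\zeta-1)\bar P\big]=\mathrm{Re}(\zeta P)+|\zeta|^2\,\mathrm{Im}\,P>0. \tag{10}$$

If (10) holds, the argument principle shows that the number of roots in the triangle is independent of $s$. At $s=0$ there is exactly one root, at

$$\mathrm{Re}\,\omega_0=\sqrt{2\pi F_\pi^2+m^2/4}=241.2\ \text{MeV},\qquad\text{that is, } x_0=0.738. \tag{11}$$

To check (10), put $w_0=z-m^2/2$ and $w=z-0.09$. In the region (9), both $\zeta$ and $w_0$ lie in the first quadrant, and $|\zeta-w_0|=m^4/(4|\zeta+w_0|)$. If $|w_0|\ge0.57$, this is at most $0.014$, and substituting back improves it to $0.0071$. Hence

$$|\zeta-w|\le0.008,\qquad |\zeta|^2\ge|w_0|^2-m^4/4\ge|w|^2-0.008. \tag{12}$$

The condition $|w_0|\ge0.57$ holds for $x\ge0.86$, and also for $x=0.73$ with $y\ge\frac13$. It follows that

$$G\ge G_0-0.016\,|P|,\qquad G_0=\mathrm{Re}(wP)+|w|^2\,\mathrm{Im}\,P.$$

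Three cases are needed. The third is used for the tower of doublets below.

- (a) $X=1$ and $P=z(1.21-\bar z)$.
- (b) $X=0.91$ and $P=z(1.44-\bar z)$.
- (c) $X=0.86$ and $P=(z+0.6\,\omega)(1.44-\bar z)$.

With coefficients rounded downward, the polynomials $G_0$ are

$$\begin{aligned}
G_a&=0.1911+2.0040y-7.9711y^2+5.2756y^3+2.3y^4+2.42y^5+y^6,\\
G_b&=0.3740+1.4277y-7.5619y^2+4.8123y^3+2.3581y^4+2.6208y^5+y^6,\\
G_c&=0.5712+1.5970y-9.6204y^2+6.5325y^3+1.7536y^4+4.78y^5+y^6+0.6y^7.
\end{aligned}$$

Dividing twice by $d=y-\frac12$ gives, to four decimals,

$$\begin{aligned}
G_a&=0.0948+0.0834d+d^2(0.552+9.8906y+5.47y^2+3.42y^3+y^4),\\
G_b&=0.0438-0.3394d+d^2(0.6419+9.636y+5.7289y^2+3.6208y^3+y^4),\\
G_c&=0.0604-0.5004d+d^2(1.0423+12.5586y+7.5836y^2+6.23y^3+1.6y^4+0.6y^5).
\end{aligned}$$

The brackets are positive and increasing. For $d\ge0$ the last two exceed $7.4$ and $10.1$. Also $|P|$ increases with $y$. These facts give Table 1, which proves (10) in every case.

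| Case | Range of $y$ | $G_0$ exceeds | $0.016\lvert P\rvert$ is below |
|---|---|---|---|
| (a) | $[0,\,1]$ | 0.091 | 0.075 |
| (b) | $[0,\,0.65]$ | 0.039 | 0.032 |
| (b) | $[0.65,\,0.91]$ | 0.15 | 0.059 |
| (c) | $[0,\,0.65]$ | 0.054 | 0.044 |
| (c) | $[0.65,\,0.86]$ | 0.21 | 0.069 |

Table 1: Verification of inequality (10).

Masses follow from $\mathrm{Re}\,W=M+x+\mathrm{Re}\,k^2/2M$, which is accurate to 0.05 MeV here. By (9), $-m^2/2\le\mathrm{Re}\,k^2\le x^2-m^2$. Cases (a) and (b), with $\Delta=1.1$ and $1.2$, give the second result.

**Result II.** *Assume (A), (U), (C), (L) and $K(m)<2/m$. Either $\delta$ reaches 90° below 5650 MeV, or there is exactly one conjugate pair of poles with $\mathrm{Re}\,\omega<\sqrt A$, and its mass is below 5615 MeV. If $\delta$ stays below 90° up to 5685 MeV, that mass is below 5584 MeV.*

The bound $X=0.91$ is nearly optimal for functions of the form (7). For example, $N=1+0.526z/(1.45-z)$ has a root at $\omega\simeq0.89+0.52i$.

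**An arbitrary tower of doublets.** For a two-sided bound, take $K$ to be the static tree amplitude of heavy meson chiral theory [17]. Allow any number of $\frac12^+$ doublets, with excitation energies $\Delta_n$ and pion couplings $h_n$.

Direct exchange of a doublet contributes $3h_n^2\omega^2/[4A(\Delta_n-\omega)]$ to $K$, corresponding to the tree width $3h_n^2k\Delta_n^2/(8\pi F_\pi^2)$. Crossed exchange follows from $\omega\to-\omega$ and the isospin factor $-\frac13$. Thus

$$N=1+\omega\sum_nh_n^2\,q_n,\qquad q_n=\frac{3/4}{\Delta_n-\omega}-\frac{1/4}{\Delta_n+\omega}=\frac{\Delta_n+2\omega}{2(\Delta_n^2-\omega^2)}. \tag{13}$$

The narrow-width Adler–Weisberger sum rule implies $g^2+\sum h_n^2\le1$ [18], where $g$ is the $B^*B\pi$ coupling. Lattice QCD gives $g=0.492(29)$ [19]. I therefore impose only

$$\sum_nh_n^2\le0.8,\qquad \Delta_n\ge1.2\quad(392\ \text{MeV}). \tag{14}$$

The second condition admits the central masses of [5] as input levels, together with anything heavier.

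*Upper bound.* One has

$$\mathrm{Im}(\omega q_n)=\frac{\Delta_ny}{4}\Big(\frac3{|\Delta_n-\omega|^2}-\frac1{|\Delta_n+\omega|^2}\Big)>0,$$

and $N(m^2)<1.3$. So (7) holds and the counting argument applies. By the last form in (13), $\arg(\omega q_n)$ decreases with $\Delta_n$. Hence (8) holds with the $P$ of case (c), and there is exactly one root with $x<0.86$.

*Lower bound.* The family $N_s$ preserves (14), and $x_0>0.73$. It is therefore enough to exclude roots on the line $x=0.73$, where (9) gives $y<0.67$.

First let $y\le\frac13$. Write $k=\tau x+iy/\tau$. Then $k^2=\omega^2-m^2$ requires $1-m^2/x^2\le\tau^2\le1$, so

$$\mathrm{Im}\,\zeta=xy(\tau+1/\tau)<0.497.$$

Since this is below $\frac12$, it follows that $|i/\zeta-1|>1$. On the other hand,

$$|N-1|\le\frac{0.8\,|\omega|\,|1.2+2\omega|}{2(1.44-x^2)}<0.98.$$

So there is no root in this range.

Now let $\frac13\le y<0.67$. Put $\alpha=1/(\Delta_n-\omega)$ and $\beta=1/(\Delta_n+\omega)$. Since $|\omega|<\Delta_n$, one has $\mathrm{Re}(\alpha\bar\beta)>0$, and so

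$$|q_n|^2\le\frac{9|\alpha|^2+|\beta|^2}{16}\le\frac{3\,\mathrm{Im}\,q_n}{4y}.$$

For $q=\sum h_n^2q_n$, the Cauchy–Schwarz inequality and (14) give $\mathrm{Im}\,q\ge\frac53y|q|^2$. At a root $q=(i-\zeta)/(\omega\zeta)$, and this inequality becomes

$$H\equiv-\mathrm{Re}(\omega\zeta)+\tfrac23y|\zeta|^2+\tfrac53y-\tfrac{10}3y\,\mathrm{Im}\,\zeta\le0. \tag{15}$$

The function $H$ is convex in $\zeta$. Its gradient at $\zeta=w$ is $-\bar\omega+\frac43yw-\frac{10}3iy$, whose components are at most $0.74$ and $0.70$ in modulus. By (12), $H\ge H_0-0.0082$, where

$$H_0=-0.3234+1.7974y-2.6767y^2+0.8305y^3+0.6666y^5.$$

On $[\frac13,0.57]$ this polynomial is concave, with end values above $0.0118$ and $0.025$. On $[0.57,0.67]$ one has $H_0'>-0.1$, so $H_0>0.015$. Therefore $H>0$ throughout, which contradicts (15).

**Result III.** *For every tower obeying (14), the lightest pole of the amplitude (13) has $0.73<x<0.86$. Consequently*

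$$5517<M(B_0^*)<5567\ \text{MeV},\qquad 5562<M(B_1')<5612\ \text{MeV}. \tag{16}$$

Both limits on $x$ are close to optimal. The empty tower gives $x=0.738$. A single doublet with $\Delta_1=1.2$ and $h_1^2=0.35$ gives $\omega\simeq0.841+0.514i$.

| State | HQET formula [5] | Chiral fit [10] | Result I | Result II* | Result III |
|---|---|---|---|---|---|
| $B_0^*$ | $5692\pm345$ | $5535^{+9}_{-11}$ | $<5704$ | $<5584$ | 5517–5567 |
| $B_1'$ | $5709\pm50$ | $5584^{+9}_{-11}$ | $<5749$ | $<5629$ | 5562–5612 |

Table 2: Masses in MeV. *For a phase shift below 90° up to 5685 and 5730 MeV respectively.

**Comparison and omitted effects.** The fitted poles of [10] lie inside the windows (16), although none of their fitted constants is used. For charm, Result III gives about 2103–2165 MeV for the $D_0^*$, without $1/m_c$ corrections to the kernel. Recent fits give $2105^{+6}_{-8}$ MeV [10] and $2094(7)(1)$ MeV [20].

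The window is narrow for a simple reason. Write $k\cot\delta=A/\omega-\ell(\omega)$, with dimensions restored. Linearizing (2) about $\omega_0$ gives

$$\delta\omega=-\frac{i\,\ell(\omega_0)}{2\sqrt{1-m^4/4A^2}}. \tag{17}$$

A real constant $\ell$ thus changes only $\mathrm{Im}\,\omega$ at first order. This covers a subtraction constant, the leading effect of distant doublets, and any $\omega^2$ term in $K$, including its $1/m_Q$ corrections.

Equation (17) also estimates the effects left out of (13). The following numbers are estimates and not bounds.

- A loop term $\ell\simeq(\omega/\pi)\ln(\mu_0/2\omega)$, with $\mu_0$ between 0.5 and 2 GeV, shifts the mass by about $-40$ to $+10$ MeV.
- The finite range of $\rho$ exchange, $\delta N\simeq-2k^2/m_\rho^2$, shifts it by about $-45$ MeV.
- A quark mass term $\delta N=\pm m^2/(\omega\cdot1\ \text{GeV})$ shifts it by about $\mp10$ MeV.

The lower limits in (16) are therefore less secure in QCD than the upper ones. Strong $\rho$ exchange can also carry the phase on the distant left-hand cut beyond $-\pi$. Result I must then be used with the larger $\Phi$. The light pole of Result II still exists if $N$ is analytic in the triangle and satisfies (8) there, which involves only $|\omega|<465$ MeV.

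## 3. Conclusion

The masses of the non-strange $\frac12^+$ bottom mesons can be bounded in terms of $F_\pi$, without $\lambda_1^S$, quark masses or charmed resonance data. Under condition (L), every spectrum has a pole with $|\omega|\le\sqrt2\,\pi F_\pi$, and this constant is optimal. The $B_0^*$ then lies below the observed $B_{s0}^*(5700)$ in either its pole mass or its 90° mass. A 90° mass near the HQET value of 5692 MeV forces a pole more than 100 MeV lower.

For the chiral K-matrix, both pole masses are confined to 50 MeV windows for every tower obeying (14). The gain over existing determinations is this independence of the excited spectrum. The windows are wider than the parameter errors quoted for the particular fit of [10], and the strange masses are not improved here. Deriving or replacing condition (L) from QCD remains open.
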